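\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Finiteness of boundary slopes]{Finiteness of boundary slopes for Poincar\'e duality pairs and for actions on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wall's conjecture predicts that aspherical Poincar\'e duality pairs of dimension $3$ are manifolds. It would imply that a pair bounded by a torus has finitely many boundary slopes. We prove this consequence unconditionally, and deduce that almost all Dehn fillings of a small pair are aspherical or have finite fundamental group. Both results come from a theorem on arbitrary groups: if a subgroup $\Z^2\subset G$ is rationally null-homologous, there are a finite list of slopes and a constant $C$ such that, in every action of $G$ on a $\delta$-hyperbolic space, some slope of the list has stable translation length at most $C\delta$.
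\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Poincar\'e duality complexes were introduced by Wall \cite{Wal67} to isolate the homotopy theory of manifolds. An oriented \emph{$PD_3$-pair} is a pair $(X,\partial X)$ of finitely dominated CW complexes, together with a class $[X]\in H_3(X,\partial X)$ that induces Poincar\'e--Lefschetz duality for all local coefficients and whose boundary is a fundamental class of $\partial X$. The central problem about them is the following (see \cite{Wal04,Hil20}).

\begin{conjecture}\label{conj:wall}(Wall's conjecture)
An aspherical $PD_3$-pair with aspherical boundary components is homotopy equivalent, as a pair, to a compact $3$-manifold.
\end{conjecture}

Several parts of $3$-manifold theory have been recovered from duality alone. They include the connected sum decomposition, by Turaev \cite{Tur90} and Crisp \cite{Cri00}, a loop theorem, by Crisp \cite{Cri07}, the Seifert fibre space theorem, by Bowditch \cite{Bow04}, and the JSJ decomposition, by Castel \cite{Cas07}. Dehn filling is well understood when the group is relatively hyperbolic, by Osin \cite{Osi07} and Groves--Manning \cite{GM08}, and Groves--Manning \cite{GM18} showed in that setting that the absence of elementary splittings persists under long fillings. A basic finiteness theorem behind Dehn filling of manifolds is Hatcher's theorem \cite{Hat82} that there are only finitely many boundary slopes. Its proof intersects embedded surfaces, and to our knowledge it has not been extended to $PD_3$-pairs.

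We call a connected oriented $PD_3$-pair $(X,T)$ a \emph{torus pair} if $X$ is aspherical and $T$ is a $\pi_1$-injective torus. Put $G=\pi_1(X)$ and $P=\pi_1(T)$. A \emph{slope} is a primitive element $\alpha\in P$ up to inversion. Attaching a solid torus with meridian $\alpha$ gives a closed oriented $PD_3$-complex $X(\alpha)$, with fundamental group $G_\alpha=G/\langle\!\langle\alpha\rangle\!\rangle$.

We say that $\alpha$ is a \emph{boundary slope} if $G$ acts on a simplicial tree so that $\alpha$ fixes a point and $P$ does not. The pair is \emph{small} if $G$ fixes a point in every such tree in which $P$ fixes a point. Actions on simplicial trees are taken without inversions. For manifolds, the Stallings--Epstein--Waldhausen construction identifies boundary slopes with the slopes of essential surfaces \cite{Sha02}. Thus Conjecture \ref{conj:wall} predicts the first assertion below.

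\begin{theorem}\label{thm:pd}
Let $(X,T)$ be a torus pair.
\begin{enumerate}
\item There are finitely many boundary slopes.
\item If the pair is small, then for all but finitely many $\alpha$ the group $G_\alpha$ fixes a point in every simplicial tree on which it acts, and $X(\alpha)$ is aspherical or has finite fundamental group.
\item If $P$ normally generates $G$, then for all but finitely many $\alpha$ the group $G_\alpha$ is not a nontrivial free product, and $X(\alpha)$ is aspherical or has virtually free fundamental group.
\end{enumerate}
\end{theorem}

This settles the boundary slope question, but not Conjecture \ref{conj:wall}. Assertions (2) and (3) also fall short of what is known for manifolds, as explained at the end of Section \ref{sec:comments}.

Theorem \ref{thm:pd} follows from our main result, which needs neither duality nor any finiteness assumption on $G$, and which applies to all hyperbolic spaces at once. We write $\ell(g)$ for the stable translation length of an isometry $g$.

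\begin{theorem}\label{thm:main}
Let $G$ be a group and let $P\cong\Z^2$ be a subgroup such that $H_2(P;\Q)\to H_2(G;\Q)$ is zero. There are a finite nonempty set $\B$ of slopes of $P$ and a constant $C$ with the following property. For every $\delta\geqslant0$ and every isometric action of $G$ on a geodesic $\delta$-hyperbolic space,
$$\min_{\beta\in\B}\ell(\beta)\leqslant C\delta .$$
\end{theorem}

For $3$-manifold groups acting on $\mathbb H^3$, such an estimate is given by the $A$-polynomial of \cite{CCGLS}: the amoeba of a plane curve lies within bounded distance of finitely many rational lines. For actions on general hyperbolic spaces, we have not seen it even for knot groups.

The proof is short, and its main identity is classical. We evaluate Thurston's intersection form, written in edge coordinates \cite{PH92}, on a $3$-chain bounded by the torus. Its vanishing on one tetrahedron is the local content of Hatcher's argument. It appears in normal surface theory \cite{JS03} and in the symplectic relations of Neumann--Zagier \cite{NZ85}, which Neumann \cite{Neu92} extended to $3$-cycles. It is also a tropical form of the $K_2$ relation of \cite{CCGLS}. Our contribution is to use it with a rational chain of the group in place of a triangulation, and with the four-point inequality in place of a surface. In this form it tolerates bounded errors.

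Section \ref{sec:prelim} collects the facts we need on hyperbolic spaces and group homology. Section \ref{sec:general} states a version of Theorem \ref{thm:main} for several abelian subgroups and tests its hypothesis on examples. The proofs are in Section \ref{sec:proof}, and Section \ref{sec:comments} gives bounds, applications and limitations.

\section{Preliminaries on hyperbolic actions}
\label{sec:prelim}

A geodesic space $Y$ is \emph{$\delta$-hyperbolic} if, for any four points, the two largest of the sums
$$d(y_0,y_1)+d(y_2,y_3),\qquad d(y_0,y_2)+d(y_1,y_3),\qquad d(y_0,y_3)+d(y_1,y_2)$$
differ by at most $2\delta$. Trees are $0$-hyperbolic. For an isometry $g$ we set $\ell(g)=\lim_n d(y,g^ny)/n$, so that $\ell(g)\leqslant d(y,gy)$ for all $y$.

Assume that $\delta>0$, and let $O(\delta)$ denote a quantity bounded by a universal multiple of $\delta$. We use three standard facts; see \cite[Chapter 10]{CDP90} and \cite[Section 2]{Cou14} for the first two, and \cite[Section 3]{CCMT15} for Busemann quasicharacters.
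\begin{enumerate}
\item Every isometry $g$ has a nonempty $O(\delta)$-quasiconvex set $A_g$, invariant under the centralizer of $g$, on which $d(y,gy)\leqslant\ell(g)+O(\delta)$.
\item Let $A$ be $O(\delta)$-quasiconvex. Call $y\in A$ a projection of $x$ if $d(x,y)\leqslant d(x,A)+\delta$. If $y,y'$ are projections of $x,x'$, then $d(y,y')\leqslant d(x,x')+O(\delta)$.
\item If an abelian group $P$ acts on $Y$, there is a homomorphism $\tau:P\to\R$ with $|\tau|=\ell$. Indeed, if $\ell$ is not identically zero, then $P$ fixes the attracting point of a loxodromic element. The homogeneous Busemann quasicharacter at that point has absolute value $\ell$, and it is a homomorphism because $P$ is abelian.
\end{enumerate}
We call $\tau$ a \emph{translation character} of $P$. If $Y$ is a simplicial tree and $P$ is finitely generated, then $\tau=0$ exactly when $P$ fixes a point \cite[I.6.5]{Ser80}.

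\begin{lemma}\label{lem:point}
Let $p_1,\dots,p_m$ be commuting isometries of $Y$. There is a point $o\in Y$ such that
$$\ell(p_j)\leqslant d(o,p_jo)\leqslant\ell(p_j)+m\,O(\delta)\qquad(1\leqslant j\leqslant m).$$
\end{lemma}

\begin{proof}
Start from any point $o_0$, and let $o_j$ be a projection of $o_{j-1}$ to $A_{p_j}$. Each $p_l$ preserves $A_{p_j}$, so $p_lo_j$ is a projection of $p_lo_{j-1}$. By (2), the displacement of $p_l$ grows by at most $O(\delta)$ at each step. At $o_l$ it is at most $\ell(p_l)+O(\delta)$, by (1). Take $o=o_m$.
\end{proof}

We next fix a model for homology. Let $P_1,\dots,P_k$ be abelian subgroups of $G$, and let $\Omega=G\times\{1,\dots,k\}$, a free $G$-set. Let $C_n$ be the $\Q$-vector space with basis the $G$-orbits in $\Omega^{n+1}$, with the usual alternating boundary map. The complex $C_*$ computes $H_*(G;\Q)$. For $a,b\in P_i$, the chain
\begin{equation}\label{eq:z}
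z_i(a,b)=(1,a,ab)-(1,b,ab),
\end{equation}
with all entries taken in $P_i\times\{i\}$, is a cycle. It represents the image of $a\wedge b\in\Lambda^2(P_i\otimes\Q)=H_2(P_i;\Q)$.

\section{Several abelian subgroups}
\label{sec:general}

Suppose that $P_1,\dots,P_k\subset G$ are free abelian of finite rank. Put
$$V=\bigoplus_{i=1}^k\Hom(P_i,\R),\qquad K=\ker\Big(\bigoplus_{i=1}^k\Lambda^2(P_i\otimes\Q)\longrightarrow H_2(G;\Q)\Big),$$
and fix a norm on $V$. Every $\kappa\in K$ is an alternating form on $V$: for $a,b\in P_i$, the element $a\wedge b$ pairs $\tau$ and $\tau'$ to $\tau_i(a)\tau_i'(b)-\tau_i(b)\tau_i'(a)$. A \emph{translation vector} of an action is an element of $V$ whose components are translation characters.

\begin{theorem}\label{thm:general}
There are a constant $C$ and finitely many rational subspaces $W_1,\dots,W_N$ of $V$, each isotropic for every $\kappa\in K$, with the following property. Every translation vector of an action of $G$ on a geodesic $\delta$-hyperbolic space is at distance at most $C\delta$ from $W_1\cup\dots\cup W_N$.
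\end{theorem}

The following examples show that the list $\B$ cannot be reduced to a homological longitude, and that the hypothesis belongs in degree two.

\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}
\item If $G=P=\Z^2$, every slope is a boundary slope.
\item If $G=\langle x,y\mid xyx^{-1}=y^{-1}\rangle$ and $P=\langle x^2,y\rangle$, then Theorem \ref{thm:main} applies, and $\B$ must contain both $x^2$ and $y$.
\item If $P=\Z^3$ and $G=P\rtimes\{\pm1\}$, then $H_3(P;\Q)\to H_3(G;\Q)$ is zero, but every homomorphism $P\to\R$ is the translation character of an action of $G$ on a line.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $P/\langle\alpha\rangle\cong\Z$ act on a line. In (2), conjugation by $x$ acts by $-1$ on $H_2(P;\Q)$ and trivially on $H_2(G;\Q)$, so the hypothesis holds. The infinite cyclic quotient $G/\langle y\rangle$ and the infinite dihedral quotient $G/\langle x^2\rangle$ both act on a line, and in each action exactly one slope has length zero. In (3), the element $-1$ acts by $-1$ on $H_3(P;\Q)$. Given $\tau$, let $P$ act on $\R$ by translations through $\tau$ and let $-1$ act by a reflection.
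\end{proof}

\section{A finiteness theorem for translation vectors}
\label{sec:proof}

We first reduce Theorem \ref{thm:general} to linear algebra in a space that does not depend on the action.

Choose a basis $\kappa_1,\dots,\kappa_m$ of $K$. Write each $\kappa_s$ as a rational combination of elements $a\wedge b$ with $a,b$ in the same $P_i$, and let $z_s\in C_2$ be the same combination of the cycles \eqref{eq:z}. By the definition of $K$, there are chains $c_s\in C_3$ with
$$\partial c_s=z_s .$$
Let $\mathcal Q$ be a finite set of quadruples representing the orbits that occur in the $c_s$. Let $\mathcal R$ be the finite set of triples used to write the $z_s$; each of them lies in some $P_i\times\{i\}$. Let $\mathcal E$ be the finite set of $G$-orbits of unordered pairs of entries of these quadruples and triples, and put
$$E=\R^{\mathcal E}\times V .$$

We use the following linear forms on $E$. For $x,y\in\Omega$, the form $d_{xy}=d_{yx}$ is the coordinate indexed by the orbit of $\{x,y\}$, or zero if that orbit is not in $\mathcal E$. For $x=(p,i)$ with $p\in P_i$, the form $t_x$ sends $(d,\tau)$ to $\tau_i(p)$. Define
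$$\omega(x,y,z)=d_{xy}\wedge d_{yz}+d_{yz}\wedge d_{zx}+d_{zx}\wedge d_{xy}\in\Lambda^2E^* .$$
This expression is $G$-invariant, so it defines a linear map $\omega:C_2\to\Lambda^2E^*$. It changes sign when two arguments are exchanged.

\begin{lemma}\label{lem:tetra}
For a quadruple $q=(x_0,x_1,x_2,x_3)$, write $d_{jl}=d_{x_jx_l}$ and
$$s_1=d_{01}+d_{23},\qquad s_2=d_{02}+d_{13},\qquad s_3=d_{03}+d_{12}.$$
Then $\omega(\partial q)=s_1\wedge s_2+s_2\wedge s_3+s_3\wedge s_1$. In particular, $\omega(\partial q)$ vanishes on any subspace of $E$ on which two of the forms $s_1,s_2,s_3$ agree.
\end{lemma}

\begin{proof}
The four faces contribute
\begin{align*}
\omega(x_1,x_2,x_3)&=d_{23}\wedge d_{13}+d_{13}\wedge d_{12}+d_{12}\wedge d_{23},\\
-\omega(x_0,x_2,x_3)&=d_{23}\wedge d_{02}+d_{02}\wedge d_{03}+d_{03}\wedge d_{23},\\
\omega(x_0,x_1,x_3)&=d_{01}\wedge d_{13}+d_{13}\wedge d_{03}+d_{03}\wedge d_{01},\\
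-\omega(x_0,x_1,x_2)&=d_{01}\wedge d_{02}+d_{02}\wedge d_{12}+d_{12}\wedge d_{01}.
\end{align*}
The three columns add up to $s_1\wedge s_2$, $s_2\wedge s_3$ and $s_3\wedge s_1$. Their total equals $(s_1-s_3)\wedge(s_2-s_3)$, which gives the last assertion.
\end{proof}

A \emph{type} $\theta$ consists of a choice of two of the three sums $s_j$ for each quadruple of $\mathcal Q$, and a reordering $(y_0,y_1,y_2)$ of each triple of $\mathcal R$. There are finitely many types. Let $U_\theta\subset E$ be the rational subspace defined by the following equations:
\begin{itemize}
\item[-] for each quadruple, the two chosen sums are equal;
\item[-] for each reordered triple, $d_{y_jy_l}=t_{y_l}-t_{y_j}$ whenever $j<l$.
\end{itemize}
Let $W_\theta$ be the image of $U_\theta$ in $V$. It is a rational subspace.

\begin{lemma}\label{lem:line}
For each triple $(x_0,x_1,x_2)\in\mathcal R$, we have on $U_\theta$
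$$\omega(x_0,x_1,x_2)=-(t_{x_1}-t_{x_0})\wedge(t_{x_2}-t_{x_1}).$$
\end{lemma}

\begin{proof}
Both sides are alternating in $x_0,x_1,x_2$, so we may assume that the triple is in the order prescribed by $\theta$. Put $u=t_{x_1}-t_{x_0}$ and $v=t_{x_2}-t_{x_1}$. On $U_\theta$ the left side is
$$u\wedge v+v\wedge(u+v)+(u+v)\wedge u=-u\wedge v. \qedhere$$
\end{proof}

\begin{lemma}\label{lem:isotropic}
Each $W_\theta$ is isotropic for every $\kappa\in K$.
\end{lemma}

\begin{proof}
We restrict all forms to $U_\theta$. If $z_i(a,b)$ is one of the cycles used above, Lemma \ref{lem:line} gives
$$\omega\big(z_i(a,b)\big)=-\tau_i(a)\wedge\tau_i(b)+\tau_i(b)\wedge\tau_i(a)=-2\,\tau_i(a)\wedge\tau_i(b).$$
Hence $\omega(z_s)$ is the pullback of $-2\kappa_s$ under $U_\theta\to V$. On the other hand $\omega(z_s)=\omega(\partial c_s)=0$, by Lemma \ref{lem:tetra}. So each $\kappa_s$ vanishes on $W_\theta$.
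\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The subspaces will be the $W_\theta$. Let $G$ act on a geodesic $\delta$-hyperbolic space $Y$, with translation vector $\tau$. We may assume that $\delta>0$: a $0$-hyperbolic space is $\delta$-hyperbolic for all $\delta>0$, and the constant obtained below does not depend on $\delta$.

Let $F_i\subset P_i$ be the finite set of elements $p^{-1}p'$, where $(p,i)$ and $(p',i)$ are entries of one triple of $\mathcal R$. Lemma \ref{lem:point} provides points $o_i\in Y$ such that
\begin{equation}\label{eq:axis}
\big|\,d(o_i,po_i)-|\tau_i(p)|\,\big|\leqslant C_1\delta\qquad(p\in F_i),
\end{equation}
where $C_1\geqslant2$ depends only on the cardinalities of the $F_i$. Send $(g,i)\in\Omega$ to $go_i\in Y$. The distances between the images are $G$-invariant, so together with $\tau$ they define a vector $e\in E$.

We attach a type $\theta$ to $e$. For each quadruple, choose the two largest sums. For each triple, choose an order in which the numbers $t_x(e)$ do not decrease. By hyperbolicity and \eqref{eq:axis}, the vector $e$ satisfies every defining equation of $U_\theta$ with an error of at most $C_1\delta$.

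Let $\Lambda_\theta$ be the linear map whose components are those equations. It is injective on $E/U_\theta$, so
$$\operatorname{dist}(e,U_\theta)\leqslant C_\theta\,\|\Lambda_\theta e\|_\infty\leqslant C_\theta C_1\delta,$$
where $C_\theta$ depends only on $\theta$ and on a fixed norm on $E$. We now project to $V$ and take the largest constant over the finitely many types. Isotropy is Lemma \ref{lem:isotropic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $V$ is a plane, and $K$ contains a nondegenerate form on it. Each $W_\theta$ is therefore zero or a rational line. Choose a slope $\beta_\theta$ on which all elements of $W_\theta$ vanish, and let $\B$ be the set of these slopes. If $\tau$ is within $C\delta$ of $W_\theta$, then $\ell(\beta_\theta)=|\tau(\beta_\theta)|$ is at most a fixed multiple of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pd}]
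The fundamental class of $T$ is the boundary of $[X]$, so it vanishes in $H_2(X;\Q)=H_2(G;\Q)$. Let $\B$ be given by Theorem \ref{thm:main}, and let $\alpha\notin\B$.

Suppose that $G$ acts on a simplicial tree in which $\alpha$ fixes a point. The translation character of $P$ vanishes on $\alpha$ and on some $\beta\in\B$. These two elements generate a subgroup of finite index, so the character is zero and $P$ fixes a point. This proves (1). It also shows that the image of $P$ fixes a point in every simplicial tree on which $G_\alpha$ acts.

If the pair is small, it follows that $G_\alpha$ fixes a point in every such tree. By Stallings' theorem, a finitely generated group with more than one end acts on a simplicial tree without a fixed point \cite{Sta71}. So $G_\alpha$ is finite or has one end. In the second case, duality shows that the universal cover of $X(\alpha)$ has
$$H_2\cong H^1(G_\alpha;\Z G_\alpha)=0,\qquad H_3\cong H^0(G_\alpha;\Z G_\alpha)=0,$$
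and no higher homology. It is therefore contractible, which proves (2).

For (3), suppose that $G_\alpha=A*B$ with $A$ and $B$ nontrivial. The image of $P$ fixes a vertex of the Bass--Serre tree, so it is conjugate into a factor, say $A$. The surjection $G\to B$ then kills $P$, which is impossible if $P$ normally generates $G$. Finally, by the theorems of Turaev and Crisp \cite{Tur90,Cri00}, a closed oriented $PD_3$-complex whose fundamental group is not a nontrivial free product is aspherical or has virtually free fundamental group. Here finite groups count as virtually free.
\end{proof}

\section{Remarks and further directions}
\label{sec:comments}

\noindent 1) The proof is effective. Let $a,b$ be a basis of $P$, and suppose that $z_1(a,b)$ bounds a rational chain with $n$ terms. The two reorderings in a type can be read from the signs of $\tau(a)$, $\tau(b)$ and $\tau(ab)$. Up to replacing $\tau$ by $-\tau$, three cases suffice. So one can take
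$$|\B|\leqslant 3^{n+1},$$
and this bounds the number of boundary slopes. The coefficients of the chain play no role.

\medskip\noindent 2) When $\delta>0$, Theorem \ref{thm:main} controls the cores of Dehn fillings. Let $\Delta(\alpha,\beta)$ be the index in $P$ of the subgroup generated by two distinct slopes.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, let $\alpha\notin\B$, and let $\gamma\in G/\langle\!\langle\alpha\rangle\!\rangle$ be the image of a generator of $P/\langle\alpha\rangle$. In every action of $G/\langle\!\langle\alpha\rangle\!\rangle$ on a geodesic $\delta$-hyperbolic space,
$$\ell(\gamma)\leqslant\frac{C\delta}{\min_{\beta\in\B}\Delta(\alpha,\beta)} .$$
\end{corollary}

\begin{proof}
The image of $\beta$ is $\gamma^{\pm\Delta(\alpha,\beta)}$, so $\ell(\beta)=\Delta(\alpha,\beta)\,\ell(\gamma)$.
\end{proof}

The real hyperbolic spaces of all dimensions have a common hyperbolicity constant. For a fixed knot, one bound therefore covers the representations of all these fillings in all the groups $\mathrm{SO}(n,1)$.

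\medskip\noindent 3) With several boundary tori, the exceptional fillings lie on finitely many hypersurfaces.

\begin{corollary}
Let $(X,\partial X)$ be a connected oriented $PD_3$-pair whose boundary consists of $\pi_1$-injective tori with groups $P_1,\dots,P_k$. There are finitely many nonzero multilinear forms on $P_1\times\dots\times P_k$ with the following property. If none of them vanishes at $(\alpha_1,\dots,\alpha_k)$, then each $P_i$ fixes a point in every simplicial tree on which the fundamental group of the filling $X(\alpha_1,\dots,\alpha_k)$ acts.
\end{corollary}

\begin{proof}
The class of $\partial X$ is an element of $K$, and it is a symplectic form on $V$. Enlarge each $W_j$ of Theorem \ref{thm:general} to a rational Lagrangian $L_j$, and choose a rational basis of $L_j$. The determinant of the map
$$L_j\to\R^k,\qquad \tau\mapsto(\tau_1(\alpha_1),\dots,\tau_k(\alpha_k))$$
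is multilinear in the $\alpha_i$. It is not identically zero, since every Lagrangian is transverse to some coordinate Lagrangian. The translation vector of an action of the filled group on a tree lies in the kernel of one of these maps. If no determinant vanishes, that vector is zero.
\end{proof}

\noindent 4) There is a counterpart in every odd dimension.

\begin{corollary}
Let $X$ be a compact connected oriented manifold of dimension $2m+1\geqslant3$, whose boundary is a $\pi_1$-injective torus with group $P$. The translation characters of $P$, over all actions of $\pi_1(X)$ on real trees, lie in a finite union of proper rational subspaces of $\Hom(P,\R)$.
\end{corollary}

\begin{proof}
Put $G=\pi_1(X)$. If $K$ were zero, then $H^2(G;\Q)\to H^2(P;\Q)$ would be onto. Taking cup products, so would be $H^{2m}(G;\Q)\to H^{2m}(P;\Q)$. This is impossible because the torus bounds. So $K\neq0$, and the subspaces of Theorem \ref{thm:general} are proper.
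\end{proof}

\noindent 5) Two gaps remain between Theorem \ref{thm:pd} and the theory of manifolds. First, we do not bound the number of fillings with finite fundamental group, and we obtain no analogue of the cyclic surgery theorem \cite{CGLS87}. Second, an irreducible manifold with torus boundary has at most three reducible fillings, with no further hypothesis \cite{GL96}. Our argument detects a splitting of $G_\alpha$ only when $P$ has no fixed point in its tree, and the hypotheses in (2) and (3) serve to exclude the other splittings. We do not know how to remove them.

\end{document}
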